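\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sinU}{\|\sin\angle(U_k,\wt U_k)\|}
\newcommand{\osc}{\mathrm{osc}(\cR)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
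\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp eigenspace perturbation bounds\\ under random heterogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error of the top-$k$ eigenspace of a rank-$r$ symmetric matrix perturbed by independent noise with an arbitrary variance profile. Liu, Wang and Wang recently bounded this error from above by a geometric bias, a stochastic term and a signal-to-noise term. We replace their bound by a two-sided estimate, valid for each signal and each profile under weaker hypotheses. It removes a factor $\sqrt k$ from the bias and lowers the stochastic factor from $\sqrt k\,r\log^2n$ to $\sqrt{r+\log n}$. We then show that, throughout the supercritical range and with no gap condition on the signal, the error concentrates at an optimal, dimension-free rate around a number computed from the Quadratic Vector Equation (QVE). For sparse noise and delocalized signals we obtain a still smaller fluctuation scale, which shows that the bias can dominate the error in networks of logarithmic degree. The proofs rest on an isotropic local law without logarithmic losses and on a bound for the norm of the noise by the edge of the QVE.
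\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In principal component analysis, matrix denoising and spectral clustering, a few leading eigenvectors of a population matrix are estimated by those of a noisy copy. We consider the model
\[
\wt A=A+E,
\]
where $A\in\R^{n\times n}$ is deterministic and symmetric of rank $r$, and $E$ is symmetric with independent centered entries on and above the diagonal. The question is how far the top-$k$ eigenspace $\wt U_k$ of $\wt A$ lies from the top-$k$ eigenspace $U_k$ of $A$.

The Davis--Kahan theorem \cite{DK} gives the order $\|E\|/\delta_k$, where $\delta_k$ is the gap below the $k$th eigenvalue $\lambda_k$. For random noise this is usually far too large. For an arbitrary variance profile, Liu, Wang and Wang \cite[Theorem~1]{LWW} proved, under signal and gap conditions, that with probability at least $1-n^{-D}$,
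\begin{equation}\label{eq:LWW}
\sinU\le \mathcal B_k+10\sqrt k\,\frac{M_D}{\delta_k}+2\frac{\|E\|}{\lambda_k},
\end{equation}
together with a rowwise analogue. Here $M_D$ is of order $r\log^2n$ times the size of an entry ($r\log n$ for bounded entries). The deterministic term $\mathcal B_k$, which they named the \emph{geometric bias}, is caused by unequal row variances. They argued from a rank-two calculation and from simulations that its leading part is intrinsic, and they left its higher-order part open.

Our first result is a two-sided form of \eqref{eq:LWW}. It identifies the error up to constant factors, and in particular it proves that the bias is present.

Our second result needs no gap condition on $A$ and contains the bias to all orders. The error equals a deterministic number $b_k$, up to a fluctuation of optimal size, as soon as the QVE predicts $k$ outliers separated from the bulk.

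Our third result concerns sparse noise, whose entries can be much larger than their standard deviations. For delocalized signals it replaces the former scale by the latter in the leading term. In sparse networks this takes the stochastic term from above the bias to below it.

\bigskip\noindent\textbf{Roadmap.}
The three theorems are stated below. Section~\ref{sec:app} applies them to networks, Section~\ref{sec:sharp} examines their sharpness, and Section~\ref{sec:related} compares them with earlier work. Sections~\ref{sec:det} and~\ref{sec:inputs} contain the deterministic and probabilistic inputs, which are combined in Section~\ref{sec:main}. The probabilistic inputs are proved in Sections~\ref{sec:local} and~\ref{sec:norm} and in the appendices.

\bigskip\noindent\textbf{Notation.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|B\|_{2,\infty}=\max_i\|e_i^\T B\|$, and $\|X\|_{L^p}=(\E|X|^p)^{1/p}$. The transpose $\T$ involves no complex conjugation. A number $\eps\in(0,1)$ is fixed throughout. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\eps$. In a hypothesis, $C$ is sufficiently large.

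\subsection{Two-sided bounds for the top-\texorpdfstring{$k$}{k} eigenspace}

Write $A=U\Lambda U^\T=\sum_{j=1}^r\lambda_ju_ju_j^\T$ with nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_r$, of which $r_+$ are positive. Fix $1\le k\le r_+$ and split $U=(U_k,U_{>k})$ and $\Lambda=\diag(\Lambda_k,\Lambda_{>k})$. The eigenvalues of $\wt A$ are $\wt\lambda_1\ge\wt\lambda_2\ge\cdots$, and $\wt U_k$ contains orthonormal eigenvectors for the first $k$. With $\lambda_{r+1}=0$, set
\[
\delta_k:=\lambda_k-\max\{\lambda_{k+1},0\}.
\]

\begin{assumption}[Noise]\label{ass}
The entries $E_{ij}$, $i\le j$, are independent and centered with variances $\sigma_{ij}^2$, and for some $L>0$,
\[
\E\big[E_{ij}^2\exp(E_{ij}^2/L^2)\big]\le3\sigma_{ij}^2\qquad\text{for all }i,j.
\]
\end{assumption}

\begin{remark}[The scale $L$]\label{rem:L}
The assumption, which is in force throughout, covers both regimes of \cite{LWW}. It holds if $|E_{ij}|\le L$. It also holds with $L=3K\sqrt{\log(eK)}\max_{i,j}\sigma_{ij}$ if $\|E_{ij}\|_{\psi_2}\le K\sigma_{ij}$ and $K\ge1$. Indeed, after scaling to $\sigma_{ij}=1$, the region $|x|\le L$ contributes at most $e$. For $|x|>L$ we have $x^2e^{x^2/L^2}\le4K^2e^{-L^2/(2K^2)}e^{x^2/K^2}$, which contributes at most $8K^2(eK)^{-9/2}<3-e$.

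Conversely, Jensen's inequality and $e^x\le1+xe^x$ show that the assumption implies
\begin{equation}\label{eq:mom}
\sigma_{ij}^2\le L^2\log3,\qquad \E\exp(E_{ij}^2/L^2)\le1+3\sigma_{ij}^2/L^2,\qquad\|E_{ij}\|_{\psi_2}\le CL .
\end{equation}
\end{remark}

Let $\Sigma=(\sigma_{ij}^2)$, $\sigma_{\max}=\max\sigma_{ij}$, $R_i=\sum_j\sigma_{ij}^2$, $\cR=\diag(R_i)$ and $\osc=R_{\max}-R_{\min}$. For a confidence parameter $t\ge1$, put
\[
T:=r+t+\log n,\qquad M:=L\sqrt T,\qquad M_0:=L\sqrt{r+t}.
\]
The \emph{bias} $\sB$ and the \emph{fluctuation} $\sF$ are matrices indexed by $k<j\le r$ and $1\le s\le k$, and the \emph{leakage} $\ell_k$ is a number:
\[
\sB_{js}:=\frac{u_j^\T\cR u_s}{\lambda_s(\lambda_s-\lambda_j)},\qquad
\sF_{js}:=\frac{u_j^\T Eu_s}{\lambda_s-\lambda_j},\qquad
\ell_k:=\|\cR^{1/2}U_k\Lambda_k^{-1}\|\le\frac{\sqrt{R_{\max}}}{\lambda_k}.
\]
Empty matrices have norm zero.

\begin{theorem}[Two-sided perturbation bound]\label{thm:main}
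Suppose that
\begin{equation}\label{eq:hyp}
\lambda_k\ge(1+\eps)\sqrt{R_{\max}}\qquad\text{and}\qquad\delta_k\ge C\Big(M+\frac{\osc}{\lambda_k}\Big).
\end{equation}
Then the following hold with probability at least $1-e^{-t}$.

\textup{(i)} We have $\|\sF\|\lesssim M/\delta_k$ and
\begin{equation}\label{eq:two}
\sinU+\frac M{\lambda_k}\ \asymp\ \|\sB+\sF\|+\ell_k+\frac M{\lambda_k}.
\end{equation}
In particular, $\sinU\lesssim\|\sB\|+M/\delta_k+\ell_k$.

\textup{(ii)} In the $2\to\infty$ norm,
\begin{align*}
\|\wt U_k-U_kU_k^\T\wt U_k\|_{2,\infty}&\lesssim\|U\|_{2,\infty}\Big(\|\sB\|+\frac{R_{\max}\osc}{\delta_k\lambda_k^3}+\frac M{\delta_k}+\frac{\osc}{\lambda_k^2}\Big)+\frac M{\lambda_k},\\
\min_{O\in\mathbb O(k)}\|\wt U_k-U_kO\|_{2,\infty}&\lesssim\|U\|_{2,\infty}\Big(\|\sB\|+\frac M{\delta_k}+\frac{R_{\max}}{\lambda_k^2}\Big)+\frac M{\lambda_k}.
\end{align*}
\end{theorem}

If $u_k^\T\cR u_k\ge CM^2$, then $\ell_k$ absorbs $M/\lambda_k$, and \eqref{eq:two} becomes
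\[
\sinU\asymp\|\sB+\sF\|+\ell_k .
\]

\begin{remark}[Comparison with \cite{LWW}]
Take $t=D\log n$. Up to the values of absolute constants, Theorem~\ref{thm:main} contains \cite[Theorem~1]{LWW}. The scale $\sqrt k\,M_D$ is replaced by $M$, both in the bounds and in the gap condition. (Their hypotheses force $K\le\sqrt n$, so $M\lesssim M_D$ in both regimes.) Applying \eqref{eq:syl} below separately to the positive and negative $\lambda_j$ gives
\[
\|\sB\|+\frac{R_{\max}\osc}{\delta_k\lambda_k^3}\le\frac{\mathcal B_k}{\sqrt k}.
\]
The constant $9$ in their signal condition becomes $1+\eps$. Their lower bound on $R_{\max}$, their condition $\lambda_1\le R_{\max}^3$ and their polynomial scale conditions are not needed.
\end{remark}

\subsection{The supercritical range and the sparse refinement}

When $\delta_k$ is smaller than $\osc/\lambda_k$, the bias is no longer a small correction. We describe it by replacing $E$ with a deterministic operator. Let $\mathcal H$ be the Hilbert space with an orthonormal basis $(e_w)$ indexed by the nonempty finite words $w$ in the alphabet $\{1,\dots,n\}$. The one-letter words span $\R^n\subset\mathcal H$, and $A$ is extended by zero. Define
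\[
Se_w:=\sum_{j=1}^n\sigma_{ij}e_{wj}\quad\text{if $w$ ends in $i$},\qquad E_\star:=S+S^\T,\qquad\tau:=\|E_\star\|.
\]
This is the usual tree model of the QVE, and $\tau\le2\sqrt{R_{\max}}$ is its spectral edge; see Lemma~\ref{lem:tree}.

Let $\vartheta_1\ge\vartheta_2\ge\cdots$ be the max-min values of $A+E_\star$. Those above $\tau$ are eigenvalues, and we call $k$ \emph{supercritical} if $\vartheta_k>\tau$. In that case let $P_\star$ project onto the first $k$ eigenvectors, let $\Pi_k$ be its compression to $\R^n$, and put
\[
b_k:=\|(I-P_\star)U_k\|,\qquad\delta_k^\star:=\vartheta_k-\vartheta_{k+1}.
\]
Section~\ref{sec:sharp} explains how to compute $b_k$ from an $r\times r$ problem.

\begin{theorem}[Deterministic equivalent of the error]\label{thm:equiv}
Suppose $\vartheta_k\ge(1+\eps)\tau$ and $\vartheta_k\ge CM$. Then the following hold with probability at least $1-e^{-t}$.

\textup{(i)} We have $\max_{s\le k}|\wt\lambda_s-\vartheta_s|\lesssim M_0$ and
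\begin{equation}\label{eq:equiv}
\Big|\,\sinU-b_k\Big|\lesssim\frac{L\sqrt{r+t}}{\delta_k^\star}.
\end{equation}

\textup{(ii)} If $\delta_k^\star\ge CM_0$, then
\[
\|U^\T(\wt U_k\wt U_k^\T-\Pi_k)U\|\lesssim\frac{M_0}{\delta_k^\star},\qquad
\|(\wt U_k\wt U_k^\T-\Pi_k)U\|_{2,\infty}\lesssim\|U\|_{2,\infty}\frac{M_0}{\delta_k^\star}+\frac M{\vartheta_k}.
\]
\end{theorem}

The right side of \eqref{eq:equiv} has no factor depending on $n$, $k$ or $\lambda_1/\lambda_k$. It is attained by Gaussian noise (Section~\ref{sec:sharp}).

For Bernoulli noise $L$ is of order one, however small $\sigma_{\max}$ is. The next result uses the scales
\begin{equation}\label{eq:Msp}
M_{\rm sp}:=\sigma_{\max}\sqrt T+LT\|U\|_{2,\infty}^2+\frac{LR_{\max}}{\lambda_k^2},\qquad
M_{\rm row}:=\sigma_{\max}\sqrt T+LT\|U\|_{2,\infty}.
\end{equation}

\begin{theorem}[Sparse refinement]\label{thm:sparse}
Suppose $|E_{ij}|\le L$ and $\lambda_k\ge CLT$. Each of the following holds with probability at least $1-e^{-t}$.

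\textup{(i)} Assume \eqref{eq:hyp} with $M_{\rm sp}$ in place of $M$, and let $\mathsf e:=M_{\rm sp}/\delta_k+M/\lambda_k$. Then
\[
\sinU+\mathsf e\asymp\|\sB\|+\ell_k+\mathsf e,
\]
and Theorem~\ref{thm:main}(ii) holds with $M_{\rm sp}/\delta_k$ and $M_{\rm row}/\lambda_k$ in place of $M/\delta_k$ and $M/\lambda_k$.

\textup{(ii)} Assume $\vartheta_k\ge(1+\eps)\tau$ and $\delta_k^\star\ge CM_{\rm sp}$. Then the left side of \eqref{eq:equiv} is $O(M_{\rm sp}/\delta_k^\star+M_0/\vartheta_k)$, and Theorem~\ref{thm:equiv}(ii) holds with $M_{\rm sp},M_{\rm row}$ in place of $M_0,M$.
\end{theorem}

\begin{remark}[Scope]
The rowwise estimates are upper bounds only, and for some profiles the leverage scale of \cite[Proposition~1.1]{LWW} is smaller than $M_{\rm row}$. We do not treat the critical window $\eps\to0$ or data-driven bias correction.
\end{remark}

\section{Application to sparse networks}\label{sec:app}

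Let $\wt A$ be the adjacency matrix of a graph with independent edges (loops allowed) and let $A=\E\wt A$. Assume
\[
r=O(1),\qquad\max_{i,j}A_{ij}=O(d/n),\qquad\|U\|_{2,\infty}=O(n^{-1/2}),\qquad\lambda_k\asymp d.
\]
This includes the regular generalized random dot product graphs of \cite{LWW}. In this section constants may also depend on these bounds and on $D$.

Here $\mathcal B_k=O(1/\delta_k)$ while $M_D\gtrsim\log n$. Thus in \eqref{eq:LWW} the stochastic term always exceeds the bias. In fact the bias can account for the order of the whole error.

\begin{coro}[The bias dominates]\label{cor:net}
Suppose $C\log n\le d=o(n/\log n)$, $k<r_+$, $C\le\delta_k\le\sqrt d$ and $|u_{k+1}^\T\cR u_k|\asymp d$. Then, for large $n$ and with probability at least $1-n^{-D}$,
\[
\sinU\asymp\|\sB\|\asymp1/\delta_k .
\]
\end{coro}

\begin{proof}
Take $L=1$ and $t=D\log n$. Then $R_{\max}\lesssim d$ and $M_{\rm sp}\lesssim\sqrt{d\log n/n}+1/d=o(1)$, so Theorem~\ref{thm:sparse}(i) applies. We have $1/\delta_k\lesssim|\sB_{k+1,k}|\le\|\sB\|\lesssim1/\delta_k$ and $\ell_k\lesssim d^{-1/2}\le1/\delta_k$. Finally, $\delta_k\mathsf e\lesssim o(1)+\sqrt{\log n/d}$ is as small as required.
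\end{proof}

For an example, let $a,b$ be nonnegative unit vectors with disjoint supports and entries $O(n^{-1/2})$, and let $A=d(aa^\T+bb^\T)+\frac\delta2(ab^\T+ba^\T)$ with $d,\delta$ in the above ranges. Then $\delta_1=\delta$ and
\[
|u_2^\T\cR u_1|=\tfrac d2\,\big|\|a\|_1\|a\|_3^3-\|b\|_1\|b\|_3^3+o(1)\big|.
\]
So the corollary applies to two weakly linked communities with different degree heterogeneity.

\section{Geometric bias and sharpness}\label{sec:sharp}

\subsection{The bias to all orders}

Let $\Phi(z)$ be the diagonal QVE solution in \eqref{eq:QVE}. By Lemma~\ref{lem:schur}, the $\vartheta_j>\tau$ are the poles on $(\tau,\infty)$ of the $r\times r$ matrix
\[
\big((U^\T\Phi(z)U)^{-1}-\Lambda\big)^{-1}.
\]
If $\delta_k^\star>0$, the sum of its residues at the poles in $[\vartheta_k,\infty)$ is $U^\T\Pi_kU$, and $1-b_k^2$ is the least eigenvalue of the leading $k\times k$ block. For $\cR=RI$ this gives the classical values $\vartheta_j=\lambda_j+R/\lambda_j$ and $b_k=\sqrt R/\lambda_k$, and supercriticality means $\lambda_k>\sqrt R$.

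The term $\osc/\lambda_k$ cannot be dropped from \eqref{eq:hyp}. Let $A=\lambda_1e_1e_1^\T+\lambda_2e_ne_n^\T$. Let $E$ consist of two Gaussian diagonal blocks with constant row variances $R_1<R_n$, where $L\asymp1$ and $\osc\asymp n$. Take $\lambda_1=n^{3/4}$, $\delta_1=\osc/(2\lambda_1)$ and $t=\log n$. Then $\sB=\sF=0$, and $\ell_1$ and $M/\delta_1$ tend to zero. However,
\[
\lambda_2+R_n/\lambda_2\ge\lambda_1+R_1/\lambda_1+\delta_1 .
\]
Hence $b_1=1$ and $\delta_1^\star\ge\delta_1$, and by Theorem~\ref{thm:equiv} the error tends to $1$.

\subsection{Sharpness of the stochastic term}

The size of $\sF$ depends on the whole spectrum. The following is proved in Appendix~\ref{app:small}.

\begin{prop}\label{prop:F}
Let $k<r_+$ and $S_k^2:=\sum_{k<j\le r}(\lambda_k-\lambda_j)^{-2}+\sum_{s\le k}(\lambda_s-\lambda_{k+1})^{-2}$. With probability at least $1-e^{-t}$,
\[
\|\sF\|\lesssim L(S_k+\sqrt t/\delta_k).
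\]
If $E$ is Gaussian with $\sigma_{ij}^2=\sigma^2(1+\mathbf 1_{i=j})$, then one may take $L\asymp\sigma$, and the reverse inequality holds with probability at least $ce^{-t}$.
\end{prop}

For this Gaussian noise take $\lambda_1=\dots=\lambda_k=\lambda$ and $\lambda_{k+1}=\dots=\lambda_r=\lambda-\delta$ with $\delta\ge CM$, so that $S_k=\sqrt r/\delta$. As $\lambda\to\infty$ we have $b_k\to0$ and $\delta_k^\star\to\delta$. By \eqref{eq:two}, applied with $t+C$, the error is at least $cL\sqrt{r+t}/\delta$ with probability at least $ce^{-t}$. So \eqref{eq:equiv} is optimal for all $k<r\le n$ and all $t$.

\section{Related literature}\label{sec:related}

\paragraph{Perturbation bounds for random noise.}
The closest work is \cite{LWW}. The geometric bias, and the plan of extracting it from the QVE through a compressed local law, come from that paper. For rectangular matrices with i.i.d.\ Gaussian noise, Wang \cite{Wang}, building on \cite{OVW}, obtained the stochastic term $\sqrt k\,\sigma\sqrt{r+\log n}/\delta_k$ when $\delta_k\gtrsim r\sigma\sqrt{r+\log n}$. In the symmetric model, Theorem~\ref{thm:main} has neither the factor $\sqrt k$ nor the factor $r$. Tran and Vu \cite{TV} prove deterministic bounds that also apply to dependent noise and to signals of full rank. In the low-rank case these carry a factor $\sqrt k$ and require $\delta_k\gtrsim r\max_{i,j}|u_i^\T Eu_j|+r\max_i\|Eu_i\|^2/\lambda_k$. Koltchinskii and Xia \cite{KX} proved concentration of spectral projections around their means for Gaussian noise and gaps larger than $\|E\|$. Cheng, Wei and Chen \cite{CWC} treat small gaps under heteroscedastic noise using asymmetric observations.

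\paragraph{Outliers of random matrices.}
The outlier transition goes back to \cite{BBP}; see \cite{BGN} for eigenvectors and \cite{KY} for the use of isotropic local laws. Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSH} obtain nonasymptotic transitions for very general models by comparison with a free operator. For independent Gaussian entries that comparison has resolution $(\sigma_{\max}^2R_{\max})^{1/4}\log^{3/4}n$, whereas Theorem~\ref{thm:equiv} resolves gaps of order $\sigma_{\max}\sqrt r$. Asymptotic results for fixed rank are in \cite{BCH,GHLZ}.

\paragraph{Sources of the methods.}
The operator $E_\star$ is a Fock-space semicircular element as in \cite{Sh}, and the QVE is studied in \cite{AEK}. We estimate the mean resolvent off the real axis as in \cite{HT}, using approximate integration by parts as in \cite{HKR}. Concentration is proved by the entropy method \cite{BLM}, which was applied to sub-Gaussian differences in \cite{MP}. Theorem~\ref{thm:norm} below is known with $2\sqrt{R_{\max}}$ in place of $\tau$ for Gaussian or bounded entries \cite{BvH,LHY}, and with a free edge and larger powers of $\log n$ \cite{BBH,BrH}. Our proof combines the comparison of walks in \cite{BvH,LHY} with the nonbacktracking method of \cite{BBK}.

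\section{Deterministic QVE estimates and Schur complements}\label{sec:det}

From now on we write $R=R_{\max}$, $\gamma(v)=\|\cR^{1/2}v\|$, $\cV=U^\T\cR U$ and $Q=I-UU^\T$. If $\Lambda'\preceq a$ and $\Lambda''\succeq a+d$ are symmetric and $d>0$, then
\begin{equation}\label{eq:syl}
\|Z\|\le d^{-1}\|Z\Lambda''-\Lambda'Z\|,
\end{equation}
because $Z=\int_0^\infty e^{x\Lambda'}(Z\Lambda''-\Lambda'Z)e^{-x\Lambda''}dx$.

\begin{lemma}\label{lem:tree}
For $v\in\R^n$, the vector $E_\star v$ is orthogonal to $\R^n$ and has norm $\gamma(v)$. Moreover $\sqrt R\le\tau\le2\sqrt R$, $\lambda_k\le\vartheta_k\le\lambda_k+\tau$ and $\vartheta_{k+1}\ge0$. For $z\notin[-\tau,\tau]$, the compression of $(z-E_\star)^{-1}$ to $\R^n$ is a diagonal matrix $\Phi(z)=\diag(\phi_i(z))$, and
\begin{equation}\label{eq:QVE}
1/\phi_i=z-(\Sigma\phi)_i .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $Se_w$ are orthogonal with squared norms $R_i$, so $\|S\|=\sqrt R$. Also $S^\T$ vanishes on $\R^n$. This proves the claims on $E_\star v$ and $\tau$. The operator $A+E_\star$ compresses to $A$ on $\R^n$ and to zero on the span of the words of even length. The max-min principle then gives the claims on $\vartheta_k$ and $\vartheta_{k+1}$. The words form disjoint weighted trees with roots $1,\dots,n$, and the subtree below $ij$ is a copy of the tree rooted at $j$. The Schur complement formula at the root $i$ is \eqref{eq:QVE}.
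\end{proof}

Suppose $\|E\|,\tau\le\rho_0$. Put $G(z)=(z-E)^{-1}$, $J=QEU$, $E_Q=QEQ$, and for $|z|>\rho_0$ define
\begin{gather*}
m(z)=U^\T G(z)U,\qquad h(z)=U^\T EU+J^\T(z-E_Q)^{-1}J,\\
\Gamma(z)=U+(z-E_Q)^{-1}J,\qquad N(z)=U^\T(z-A-E)^{-1}U,
\end{gather*}
the last one off the spectrum of $A+E$. A subscript $\star$ denotes the same objects built from $E_\star$. Thus $m_\star=U^\T\Phi U$, $U^\T E_\star U=0$ and $J_\star^\T J_\star=\cV$.

\begin{lemma}\label{lem:schur}
The following hold for $E$, and likewise for $E_\star$.

\textup{(i)} $m^{-1}=z-h$, $\ \Gamma=GU(z-h)$ and $N=(z-\Lambda-h)^{-1}$.

\textup{(ii)} If $(A+E)\psi=\theta\psi$ with $\theta>\rho_0$, then $\psi=\Gamma(\theta)U^\T\psi$ and $(\theta-\Lambda-h(\theta))U^\T\psi=0$.

\textup{(iii)} For $x>\rho_0$, the number $\mathsf n(x)$ of eigenvalues of $A+E$ above $x$ equals the number of positive eigenvalues of $\Lambda+h(x)-x$. The matrix $h(x)$ is nonincreasing in $x$.
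\end{lemma}

\begin{proof}
Block multiplication gives $(z-E)\Gamma=U(z-h)$ and $(z-A-E)\Gamma=U(z-\Lambda-h)$. Since $U^\T\Gamma=I$, this proves (i). For (ii), solve the $Q$-component of the eigenvalue equation. For (iii), $A+E-x$ is congruent to $(\Lambda+h(x)-x)\oplus(E_Q-x)$, and the second summand is negative definite. Monotonicity is clear from the definition.
\end{proof}

Let $w(z)=\frac z2(1+\sqrt{1-4R/z^2})$, $m_{\rm sc}=1/w$ and $h_{\rm sc}=z-w=R/w$. These correspond to constant row variances $R$.

\begin{lemma}\label{lem:expand}
If $R\le1$ and $|z|\ge2\sqrt R+c$, then
\[
\max_i|\phi_i-m_{\rm sc}|\lesssim\osc,\qquad\Big\|h_\star-h_{\rm sc}I-\frac{\cV-RI}z\Big\|\lesssim R\,\osc .
\]
In particular, $\|h_\star-h_{\rm sc}I\|\lesssim\osc$.
\end{lemma}

\begin{proof}
By \eqref{eq:QVE}, $\phi_i=\sum_lp_{i,l}z^{-2l-1}$ with $p_{i,0}=1$ and $p_{i,l+1}=\sum_{a+b=l}p_{i,a}\sum_j\sigma_{ij}^2p_{j,b}$. By induction $\mathrm{Cat}_lR_{\min}^l\le p_{i,l}\le\mathrm{Cat}_lR^l$, where $\mathrm{Cat}_l\le4^l$ is the Catalan number. So $p_{i,l}$ differs from the corresponding coefficient of $m_{\rm sc}$ by at most $l4^lR^{l-1}\osc$. Summing gives the first bound, and also
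\[
m_\star-m_{\rm sc}I=z^{-3}(\cV-RI)+O(R\,\osc|z|^{-5}).
\]
Insert this in $h_\star-h_{\rm sc}I=(z-h_\star)(m_\star-m_{\rm sc}I)(z-h_{\rm sc})$, and use $\|h_\star\|+|h_{\rm sc}|\lesssim R$ and $\|\cV-RI\|\le\osc$.
\end{proof}

\section{Probabilistic inputs and proof strategy}\label{sec:inputs}

Replacing $t$ by $t+C$ changes only constants, so we intersect boundedly many events without comment.

\subsection{The norm of the noise}

\begin{theorem}[Norm bound at the QVE edge]\label{thm:norm}
With probability at least $1-e^{-t}$,
\[
\|E\|\le(1+\eps)\tau+CL\sqrt{t+\log n}.
\]
\end{theorem}

\subsection{Isotropic local laws}

We separate the linear term of the resolvent by setting
\[
\Xi(z):=z^2(G(z)-\Phi(z))-E.
\]
The function $z\Xi(z)$ is analytic at infinity, with value $E^2-\cR$.

\begin{theorem}[Dimension-free isotropic law]\label{thm:local}
Let $\rho>\tau$ and let $v\in\R^n$ be deterministic with $\|v\|\le1$. With probability at least $1-e^{-t}$, either $\|E\|>\rho$ or
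\[
\sup_{|z|\ge(1+\eps)\rho}|z|\,|v^\T\Xi(z)v|\lesssim L\sqrt t\,\big(\gamma(v)+L\sqrt t\big).
\]
\end{theorem}

\begin{coro}[Compressed laws]\label{cor:local}
Let $\rho\ge(1+\eps)\tau$, $\rho\ge CM$ and $\alpha\ge M_0$ be deterministic, and set $(\mu,\mu')=(M_0,M)$. With probability at least $1-e^{-t}$, we have $\|E\|\le\rho$, $\|U^\T EU\|\lesssim M_0$, and for all $|z|\ge(1+\eps)\rho$,
\begin{gather}
|z|^2\|U^\T(G-\Phi)U\|\lesssim\mu,\qquad|z|^2\|(G-\Phi)U\|_{2,\infty}\lesssim\mu',\label{eq:E1}\\
|z|\,|v^\T\Xi v'|\lesssim M_0\alpha\quad\text{for }v,v'\in U\mathbb C^r\text{ with }\|v\|,\|v'\|\le1,\ \gamma(v),\gamma(v')\le\alpha.\label{eq:E3}
\end{gather}
\end{coro}

\begin{proof}
The norm bound is Theorem~\ref{thm:norm} with $\eps/2$. By \eqref{eq:mom}, $\|v^\T Ev\|_{\psi_2}\le CL$ for unit $v$, so a $\frac14$-net of size $9^r$ gives $\|U^\T EU\|\lesssim M_0$. Next, equip $U\R^r$ with the Euclidean norm $(\|v\|^2+\gamma(v)^2/\alpha^2)^{1/2}$. Apply Theorem~\ref{thm:local} with $t+r\log9$ on a $\frac14$-net of its unit sphere. The norm of a real symmetric form is at most twice the largest absolute value of its quadratic form on the net. Using this for the real and imaginary parts gives \eqref{eq:E3}. The choice $\alpha=\sqrt R+M_0\lesssim\rho$ gives the first bound in \eqref{eq:E1}. For the second, repeat this on the span of $U$ and $e_i$, with $t+\log n$, for each $i$.
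\end{proof}

\begin{prop}[Sparse compressed laws]\label{prop:sparse}
Suppose $|E_{ij}|\le L$, $\rho\ge(1+\eps)\tau$ and $\rho\ge CLT$. With probability at least $1-e^{-t}$, \eqref{eq:E1} holds for all $|z|\ge(1+\eps)\rho$ with $(\mu,\mu')=(M_{\rm sp},M_{\rm row})$, where $\rho$ replaces $\lambda_k$ in \eqref{eq:Msp}.
\end{prop}

\begin{lemma}\label{lem:second}
With probability at least $1-e^{-t}$,
$\|U^\T(E^2-\cR)U_k\Lambda_k^{-1}\|\lesssim M_0(\ell_k+M_0/\lambda_k)$.
\end{lemma}

These two results are proved in Appendices~\ref{app:sparse} and~\ref{app:small}.

\subsection{Proof strategy}

The compressed laws say that $h$ is close to $h_\star$. We avoid factors of $\sqrt k$ by treating all $k$ eigenvectors at once. For Theorem~\ref{thm:main} we write the signal component of the eigenspace as a graph over $U_k$ and linearize its equation. For Theorem~\ref{thm:equiv} we integrate $N-N_\star$ along a vertical line through the gap. The factor $\gamma(v)$ in Theorem~\ref{thm:local} lets us pass from squared sines to sines without loss.

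\section{Proofs of the perturbation bounds: Theorems \ref{thm:main}--\ref{thm:sparse}}\label{sec:main}

All statements are invariant under scaling. In each proof we normalize the problem and choose $c_1=c_1(\eps)$ and radii $\rho_j=\rho_0+jc_1\in[\frac12,2]$, $j=0,1,2$, with $\rho_0\ge\tau+c_1$. The hypotheses make $M$ smaller than any prescribed constant. We work on the events of Section~\ref{sec:inputs}, applied with $\rho=\rho_0$ and with $c_1/2$ in place of $\eps$. We take
\[
(\mu,\mu')=(M,M),\quad(M_0,M),\quad(M_{\rm sp},M_{\rm row})
\]
for Theorems~\ref{thm:main}, \ref{thm:equiv} and~\ref{thm:sparse}, respectively. In Theorem~\ref{thm:sparse}(ii), note that $\lambda_k\asymp\vartheta_k$ by Lemma~\ref{lem:tree}.

For $|z|\ge\rho_1$ we have $\|h\|,\|h_\star\|\lesssim1$, and Lemma~\ref{lem:schur}(i) gives
\begin{equation}\label{eq:hh}
h-h_\star=(I-h/z)\,U^\T(E+\Xi)U\,(I-h_\star/z),\qquad\|h-h_\star\|\lesssim\mu .
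\end{equation}
Letting $z\to\infty$ shows that $\|U^\T EU\|\lesssim\mu$. If a matrix function $f(z)=\sum_{l\ge0}f_lz^{-l}$ is analytic for $|z|>\rho_0$, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\sum_l\|f_l\|\rho_2^{-l}\lesssim\max_{|z|=\rho_1}\|f(z)\|.
\end{equation}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sparse}(i)}

Normalize $\lambda_k=1$. Then $1+R-2\sqrt R\ge\eps^2/4$, and we take $c_1=\eps^2/16$ and $\rho_0=1+R-3c_1\ge2\sqrt R+c_1$. Theorem~\ref{thm:norm} also gives $\|E\|\lesssim\sqrt R+M$. Put $\delta=\delta_k\le1$ and $\kappa=\mu+\osc$, so that $\kappa/\delta$ is small. By \eqref{eq:syl}, $\|\sF\|\lesssim\mu/\delta$.

Indices $1$ and $2$ refer to the first $k$ and the last $r-k$ coordinates, so that $J=(J_1,J_2)$. Since $J^\T J=U^\T E^2U-(U^\T EU)^2$, Lemma~\ref{lem:second} gives $\|J_1\Lambda_k^{-1}\|^2=\ell_k^2+O(M(\ell_k+M))$. Hence
\begin{equation}\label{eq:leak}
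\|J_1\Lambda_k^{-1}\|=\ell_k+O(M).
\end{equation}

\medskip\noindent\textbf{Step 1. The eigenspace is a graph.}
By \eqref{eq:hh} and Lemma~\ref{lem:expand}, $Y(z):=h-h_{\rm sc}I=\sum_lY_lz^{-l}$ has norm $O(\kappa)$ for $|z|\ge\rho_1$. We have $w(1+R)=1$, and $1\le w'\lesssim1$ on $[\rho_2,\infty)$. At $x=1+R-C\kappa\ge\rho_2$, the matrix $\Lambda+h(x)-x=\Lambda-w(x)+Y(x)$ therefore has at least $k$ positive eigenvalues. By Lemma~\ref{lem:schur}(iii),
\[
\Theta:=\diag(\wt\lambda_1,\dots,\wt\lambda_k)\succeq\rho_2,\qquad D:=w(\Theta)\succeq1-C\kappa .
\]
Let $X=U^\T\wt U_k$, with row blocks $X_1,X_2$. Lemma~\ref{lem:schur}(ii) reads
\begin{equation}\label{eq:block}
XD-\Lambda X=\sum_lY_lX\Theta^{-l}.
\end{equation}
The right side is $O(\kappa)$ by \eqref{eq:cauchy}. So \eqref{eq:syl}, applied to the lower block, gives $\|X_2\|\lesssim\kappa/\delta$. Also $Q\wt U_k=QE\wt U_k\Theta^{-1}$ has norm at most $\rho_0/\rho_2$. As $\wt U_k$ is an isometry, $X_1$ is invertible and $\|X_1^{-1}\|\lesssim1$. Put
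\[
Z=X_2X_1^{-1},\qquad\wh\Theta=X_1\Theta X_1^{-1},\qquad\wh D=X_1DX_1^{-1}.
\]
Then $\|Z\|\asymp\|X_2\|$ and $\|\wh\Theta^{-l}\|\lesssim\rho_2^{-l}$ for all $l\ge0$.

\medskip\noindent\textbf{Step 2. Linearization.}
Multiply \eqref{eq:block} on the right by $X_1^{-1}$. The upper block gives $\|\wh D-\Lambda_k\|\lesssim\kappa$. Since $\|\Theta-D\|\lesssim R$, we get $\|\wh\Theta-\Lambda_k\|\lesssim\mu+R$. Thus
\begin{equation}\label{eq:V}
\wh\Theta^{-1}=\Lambda_k^{-1}V,\qquad\|V-I\|\lesssim\mu+R,\qquad\|V\|+\|V^{-1}\|\lesssim1 .
\end{equation}
The lower block gives
\[
Z\Lambda_k-\Lambda_{>k}Z=U_{>k}^\T EU_k+\sum_{l\ge1}(Y_l)_{21}\wh\Theta^{-l}+O(\kappa\|Z\|).
\]
The matrix $\sB+\sF$ solves the same equation with right side $U_{>k}^\T EU_k+\cV_{21}\Lambda_k^{-1}$. Define
\[
\Omega(z)=\big(h-U^\T EU-\cV/z\big)_{21}\Lambda_k^{-1},\qquad\nu=\min\{\osc,\ell_k\}.
\]
We have $\|\cV_{21}\Lambda_k^{-1}\|\le\nu$. Writing $\wh\Theta^{-l}=\Lambda_k^{-1}V\wh\Theta^{1-l}$ and using \eqref{eq:syl}, \eqref{eq:cauchy} and \eqref{eq:V}, we obtain
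\begin{equation}\label{eq:lin}
\delta\|Z-\sB-\sF\|\lesssim\kappa\|Z\|+(\mu+R)\nu+\max_{|z|=\rho_1}\|\Omega(z)\| .
\end{equation}

\medskip\noindent\textbf{Step 3. The remainder.}
Let $|z|=\rho_1$. Either $R_{\min}\ge R/2$, and then $\sqrt R\lesssim\ell_k$, or else $R\le2\,\osc$. In both cases
\begin{equation}\label{eq:dich}
R\nu\lesssim\osc\,\ell_k .
\end{equation}
Let $\Omega_\star=(h_\star-\cV/z)_{21}\Lambda_k^{-1}$. Lemma~\ref{lem:expand} gives $\|\Omega_\star\|\lesssim R\,\osc$. The identity
\begin{equation}\label{eq:h2}
h-U^\T EU=z^{-1}\big[J^\T J+J^\T E_Q(z-E_Q)^{-1}J\big],
\end{equation}
applied to $E_\star$, gives $\|\Omega_\star\|\lesssim R\ell_k$. So $\|\Omega_\star\|\lesssim R\nu$, and $\|\Omega\|\lesssim\mu+R\nu$ by \eqref{eq:hh}. From \eqref{eq:lin},
\begin{equation}\label{eq:coarse}
\delta\|Z-\sB\|\lesssim\kappa\|Z\|+\mu+R\nu .
\end{equation}

When $\mu=M$, we claim the finer bound $\|\Omega\|\lesssim\kappa(\ell_k+M)$. Suppose first that $\sqrt R\lesssim\ell_k$. Use \eqref{eq:hh}, the bound $\|h\|+\|h_\star\|\lesssim R+M$, and \eqref{eq:E3} with $\alpha=\sqrt R+M$. They give $\|\Omega-\Omega_\star\|\lesssim M(\sqrt R+M)$, and the claim follows from \eqref{eq:dich}. Suppose instead that $R\le2\,\osc$. Then $\|E\|^2\lesssim R+M^2\lesssim\kappa$, and \eqref{eq:h2}, Lemma~\ref{lem:second} and \eqref{eq:leak} give
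\[
\|\Omega\|\lesssim M(\ell_k+M)+\|E\|^2\|J_1\Lambda_k^{-1}\|\lesssim\kappa(\ell_k+M).
\]
This proves the claim. By \eqref{eq:lin} and \eqref{eq:dich}, for $\mu=M$,
\begin{equation}\label{eq:fine}
\|Z-\sB-\sF\|\lesssim\frac\kappa\delta\big(\|Z\|+\ell_k+M\big).
\end{equation}

\medskip\noindent\textbf{Step 4. The operator norm.}
The $Q$-component of the eigenvalue equation is
\[
Q\wt U_k-E_QQ\wt U_k\Theta^{-1}=JX\Theta^{-1}=(J_1+J_2Z)\Lambda_k^{-1}VX_1 .
\]
Since $\|E_Q\|\|\Theta^{-1}\|\le\rho_0/\rho_2$, it follows that $\|Q\wt U_k\|\asymp\|(J_1+J_2Z)\Lambda_k^{-1}\|$. As $\|J_2\|\le2$,
\[
\sinU\asymp\|X_2\|+\|Q\wt U_k\|\asymp\|Z\|+\|J_1\Lambda_k^{-1}\| .
\]
By \eqref{eq:leak}, $\sinU+M\asymp\|Z\|+\ell_k+M$. Since $\kappa/\delta$ is small, \eqref{eq:fine} now gives \eqref{eq:two}. Likewise, \eqref{eq:coarse} and \eqref{eq:dich} give the two-sided bound of Theorem~\ref{thm:sparse}(i).

\medskip\noindent\textbf{Step 5. The rowwise norm.}
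By Lemma~\ref{lem:schur}(ii), $Q\wt U_k=\sum_{l\ge1}\Gamma_lX\Theta^{-l}$, where $\Gamma=\sum_l\Gamma_lz^{-l}$. By Lemma~\ref{lem:schur}(i),
\[
e_i^\T(\Gamma-U)=\big[e_i^\T(G-\Phi)U+e_i^\T U(\phi_iI-m)\big](z-h).
\]
On $|z|=\rho_1$ this is $O(\mu'+\kappa\|U\|_{2,\infty})$, by \eqref{eq:E1} and Lemma~\ref{lem:expand}. Using \eqref{eq:cauchy} and adding $U_{>k}X_2$, we get
\[
\|\wt U_k-U_kX_1\|_{2,\infty}\lesssim\|U\|_{2,\infty}(\|Z\|+\kappa)+\mu'.
\]
By \eqref{eq:coarse}, $\|Z\|\lesssim\|\sB\|+(\mu+R\,\osc)/\delta$. This is the first rowwise bound. If $O$ is the orthogonal polar factor of $X_1$, then $\|X_1-O\|\le\sinU^2\lesssim\|Z\|+R+M^2$. Since $M^2\|U\|_{2,\infty}\le\mu'$ and $\osc\le\min\{R,\delta\}$, the second bound follows.\qed

\subsection{Proof of Theorems \ref{thm:equiv} and \ref{thm:sparse}(ii)}

Normalize $\vartheta_k=1$, so that $\tau\le1-\eps/2$ and $\delta_k^\star\le1$. Take $c_1=\eps/8$ and $\rho_0=1-3c_1$.

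\medskip\noindent\textbf{Step 1. Eigenvalues.}
By \eqref{eq:hh} and Lemma~\ref{lem:schur}(iii), $\mathsf n(x+C\mu)\le\mathsf n_\star(x)$ and $\mathsf n_\star(x+C\mu)\le\mathsf n(x)$ for $x\ge\rho_1$. As $\mu$ is small, $|\wt\lambda_s-\vartheta_s|\lesssim\mu$ for $s\le k$.

We may now assume $\delta_k^\star\ge C\mu$, since otherwise \eqref{eq:equiv} is trivial. Put $d=c_1\delta_k^\star/4$ and $\omega=1-2d$. Then $\omega-2d\ge\max\{\rho_2,\vartheta_{k+1}\}$. By the counting inequalities, both $\wt A$ and $H_\star:=A+E_\star$ have exactly $k$ eigenvalues above $\omega$ and no spectrum in $(\omega-d,\omega+d)$.

\medskip\noindent\textbf{Step 2. Projections.}
Let $P=\wt U_k\wt U_k^\T$, and let $\varphi$ be bounded and analytic on $\Re z\ge\omega$. The function $N-N_\star=N(h-h_\star)N_\star$ is $O(|z|^{-2})$ at infinity. Closing the line $z=\omega+\mathrm iy$ to the right gives
\begin{equation}\label{eq:line}
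U^\T\varphi(H_\star)P_\star U-U^\T\varphi(\wt A)PU=\frac1{2\pi}\int_\R\varphi\,N(h-h_\star)N_\star\,dy=O\Big(\frac\mu d\sup|\varphi|\Big),
\end{equation}
because $\|N\|,\|N_\star\|\le(d^2+y^2)^{-1/2}$ on the line. The case $\varphi=1$ is the first bound in Theorem~\ref{thm:equiv}(ii).

By Lemma~\ref{lem:schur}(ii), $PU=\sum_l\Gamma_lK_l$ with $K_l=U^\T\wt A^{-l}PU$, the power being taken on the range of $P$. The same holds with stars. We have $\|K_l\|\le\rho_2^{-l}$, and \eqref{eq:line} with $\varphi=z^{-l}$ gives $\|K_l-K_{\star,l}\|\lesssim\rho_2^{-l}\mu/d$. On $|z|=\rho_1$,
\begin{align*}
e_i^\T\Gamma_\star&=\phi_ie_i^\T U(z-h_\star)=O(\|U\|_{2,\infty}),\\
e_i^\T\Gamma-e_i^\T\Gamma_\star&=e_i^\T(G-\Phi)U(z-h)+\phi_ie_i^\T U(h_\star-h)=O(\mu'+\mu\|U\|_{2,\infty}).
\end{align*}
Now \eqref{eq:cauchy} gives $\|(P-\Pi_k)U\|_{2,\infty}\lesssim\|U\|_{2,\infty}\mu/d+\mu'$.

\medskip\noindent\textbf{Step 3. The principal angle.}
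Let $s=\|(I-P)U_k\|=\sinU$ and $b=b_k$. Let $x\in\R^r$ be a unit vector supported on the first $k$ coordinates. By \eqref{eq:line},
\begin{equation}\label{eq:sq}
\|(I-P)Ux\|^2-\|(I-P_\star)Ux\|^2=\frac1{2\pi}\int_\R x^\T N(h-h_\star)N_\star x\,dy .
\end{equation}
Split $N=N^++N^-$ with $N^+=U^\T(z-\wt A)^{-1}PU$, and split $N_\star$ likewise. These matrices are symmetric. On the line, $\|N^-x\|+\|N_\star^-x\|\le(s+b)(d^2+y^2)^{-1/2}$. So the terms containing $N^-$ or $N_\star^-$ contribute $O((s+b)\mu/d)$.

In the remaining term, $N^+$ and $N_\star^+$ are analytic for $\Re z\le\omega$. We may therefore move the contour to the circle $|z|=\rho_1$. There \eqref{eq:line}, with $\varphi(\zeta)=(z-\zeta)^{-1}$, gives $\|N^+-N_\star^+\|\lesssim\mu/d$. Put
\[
\xi=(z-H_\star)^{-1}P_\star Ux,\qquad a=U^\T\xi=N_\star^+x,\qquad a'=(I-h_\star/z)a .
\]
The vectors $\xi$ and $H_\star\xi=z\xi-P_\star Ux$ lie in the range of $P_\star$ and have norm $O(1)$. Since $P_\star$ has rank $k$, we have $\|QP_\star\|\le\|(I-U_kU_k^\T)P_\star\|=b$. Hence
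\[
\gamma(Ua)=\|J_\star a\|=\|QH_\star\xi-QE_\star Q\xi\|\lesssim b .
\]
Consequently $\|a'-a\|\lesssim\|J_\star a\|\lesssim b$ and $\gamma(Ua')\lesssim b$. By \eqref{eq:hh}, and \eqref{eq:E3} with the deterministic choice $\alpha=b+M_0$,
\begin{align*}
x^\T N^+(h-h_\star)N_\star^+x&=(Ua')^\T(E+\Xi)Ua'+O(\mu^2/d)\\
&=a^\T U^\T EUa+O\big(\mu b+M_0(b+M_0)+\mu^2/d\big).
\end{align*}
The first term in the last line is analytic in the disc, so it integrates to zero.

Put $\Delta=\mu/d+M_0$. We have shown that \eqref{eq:sq} is $O(\Delta(s+b)+\Delta^2)$ uniformly in $x$. Thus $|s^2-b^2|\lesssim\Delta(s+b)+\Delta^2$. If $s+b\le\Delta$ then $|s-b|\le\Delta$. Otherwise, dividing by $s+b$ gives $|s-b|\lesssim\Delta$.\qed

\section{Proof of the isotropic local law: Theorem \ref{thm:local}}\label{sec:local}

We index the independent entries by $e=\{i,j\}$ and write $E=\sum_eE_e\Delta_e$. Here $\Delta_e=e_ie_j^\T+e_je_i^\T$ for $i\ne j$, and $\Delta_e=e_ie_i^\T$ for $i=j$. For complex vectors $v,v'$,
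\begin{equation}\label{eq:Delta}
\|\Delta_e\|=1,\qquad\sum_e|v^\T\Delta_ev'|^2\le2\|v\|^2\|v'\|^2,\qquad\sum_e\sigma_e^2\|\Delta_ev\|^2=\gamma(v)^2 .
\end{equation}
Normalize $(1+\eps/2)\rho=1$, so that $R\le1$. We first work at a point $\zeta$ with $|\zeta|=1$ and $\eta=|\Im\zeta|>0$. There $G=G(\zeta)$ always satisfies $\|G\|\le1/\eta$, so no truncation is needed. Powers of $1/\eta$ are removed at the end.

\subsection{An entropy inequality}

Write $\Ent Y=\E[Y\log Y]-\E Y\log\E Y$. A subscript $e$ on $\E$, $\Var$ or $\Ent$ means integration in $E_e$ only. We use the tensorization inequality $\Ent Y\le\sum_e\E\Ent_eY$ \cite[Chapter~4]{BLM}. Two applications of Jensen's inequality give
\begin{equation}\label{eq:ent}
\frac{\Ent e^g}{\E e^g}\le\log\E e^{2g}-2\log\E e^g\le\log\E e^{2(g-\E g)}.
\end{equation}

\begin{lemma}\label{lem:ent}
Let $f(E)$ be real and Lipschitz. Let $a_e(E)\ge0$ and $0\le a_e'(E)\le\bar a$ be bounded measurable functions such that, for every symmetric $E$ and almost every $y$,
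\[
\Big|\frac d{dy}f(E+y\Delta_e)\Big|\le a_e(E)+a_e'(E)|y| .
\]
Put $V=\sum_e(a_e^2+\sigma_e^2a_e'^2)$. Then $\Ent e^{sf}\le Cs^2L^2\E[Ve^{sf}]$ for $0\le s\le c/(\bar aL^2)$. In particular, $\Var f\le CL^2\E V$.
\end{lemma}

\begin{proof}
Let $X$ be one entry, with variance $\sigma^2>0$. We first show that if $|g(y)-g(0)|\le\alpha|y|+\beta y^2$ and $\beta L^2\le\frac18$, then
\begin{equation}\label{eq:one}
\log\E e^{2(g(X)-\E g(X))}\le CL^2(\alpha^2+\beta^2\sigma^2).
\end{equation}
Write $g(X)-g(0)=g_1+g_2$ with $|g_1|\le\alpha|X|$ and $|g_2|\le\beta X^2$. By \eqref{eq:mom}, $\log\E e^{4(g_1-\E g_1)}\le CL^2\alpha^2$. By Assumption~\ref{ass},
\[
\log\E e^{4(g_2-\E g_2)}\le\E[e^{4g_2}-1-4g_2]\le8\beta^2\E[X^4e^{X^2/(2L^2)}]\le48\beta^2L^2\sigma^2 .
\]
Cauchy--Schwarz gives \eqref{eq:one}.

Now freeze all entries except $X=E_e$, and regard $g=sf$, $a=a_e$ and $a'=a_e'$ as functions of it. Let $\wt\E$ be the expectation tilted by $e^g$, and let $\mathcal K=\Ent_ee^g/\E_ee^g$ be its relative entropy. For every reference value $x$ we have $|g'(y)|\le s(a(x)+a'(x)|x|+a'(x)|y|)$. So \eqref{eq:ent} and \eqref{eq:one} give
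\begin{equation}\label{eq:K}
\mathcal K\le Cs^2L^2\big(a(x)^2+a'(x)^2(x^2+\sigma^2)\big)\qquad\text{for every }x .
\end{equation}
The variational inequality for relative entropy and \eqref{eq:mom} give
\[
\wt\E X^2\le L^2\big(\mathcal K+\log\E e^{X^2/L^2}\big)\le L^2\mathcal K+3\sigma^2 .
\]
Hence the set $\{x^2\le2L^2\mathcal K+6\sigma^2\}$ has tilted probability at least $\frac12$. On this set the term $Cs^2L^4\bar a^2\mathcal K$ arising in \eqref{eq:K} is absorbed by the left side, leaving $\mathcal K\le Cs^2L^2(a(x)^2+\sigma^2a'(x)^2)$. Integrating over the set gives $\mathcal K\le Cs^2L^2\,\wt\E[a^2+\sigma^2a'^2]$. Multiply by $\E_ee^g$ and tensorize. The variance bound is the limit $s\to0$.
\end{proof}

\subsection{Fluctuations}

For real $v$ with $\|v\|\le1$, set $F=v^\T EGEv=\zeta^2v^\T Gv-\zeta\|v\|^2-v^\T Ev$.

\begin{prop}\label{prop:fluct}
We have $\|F-\E F\|_{L^2}\le C\eta^{-3}L\gamma(v)$, and for $p\ge1$,
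\[
\|F-\E F\|_{L^p}\le C\eta^{-6}\big(L\gamma(v)\sqrt p+L^2p\big).
\]
\end{prop}

\begin{proof}
Write $\gamma=\gamma(v)$, $q=GEv$ and $g=\zeta Gv=v+q$. Since $Ev$ is real, $|\Im F|=\eta\|q\|^2$. Also $\E|F|\le\E\|Ev\|^2/\eta=\gamma^2/\eta$. The derivative of $F$ in $E_e$ is
\[
g^\T\Delta_eg-v^\T\Delta_ev=q^\T\Delta_e(g+v).
\]
Let $a_e$ be its modulus. By the resolvent identity, replacing $E$ by $E+y\Delta_e$ moves $g$ by at most $|y|\,\|\Delta_eg\|/\eta$. The derivative thus changes by at most $a_e'|y|$, where $a_e'=2\eta^{-2}\|\Delta_eg\|\le2\eta^{-3}$. By \eqref{eq:Delta},
\[
V\le8\eta^{-2}\|q\|^2+8\eta^{-4}(\gamma^2+\|q\|^2)\le16\eta^{-5}(\gamma^2+|F|).
\]
Lemma~\ref{lem:ent}, applied to $\Re F$ and $\Im F$, gives the $L^2$ bound.

Next apply it to $f=|F-\E F|$, for which $V\le32\eta^{-6}(\gamma^2+f)$. Let $\psi(s)=\log\E e^{sf}$ and $B=C\eta^{-6}L^2$. For $0<s\le c/B$ the lemma reads $(\psi/s)'\le B(\gamma^2+\psi')$. Integration gives $\psi(s)/s\le\E f+B\gamma^2s+B\psi(s)$, and so
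\[
\psi(s)\le2s\E f+2B\gamma^2s^2 .
\]
Hence $f\le2\E f+C(\gamma\sqrt{Bx}+Bx)$ with probability at least $1-e^{-x}$, for every $x>0$. This implies the $L^p$ bound.
\end{proof}

\subsection{The mean}

\begin{prop}\label{prop:mean}
For all $v,v'\in\mathbb C^n$, $\ |v^\T(\E G-\Phi)v'|\le C\eta^{-C}L\sqrt R\,\gamma(v)\|v'\|$.
\end{prop}

\begin{proof}
Assume $\Im\zeta=\eta$ and $\|v'\|=1$.

\emph{Integration by parts.} We have $v^\T(\zeta G-I)v'=\sum_eE_e\,v^\T\Delta_eGv'$. Fix $e$, and view $\varphi=v^\T\Delta_eGv'$ and $\chi=\|\Delta_eGv'\|$ as functions of $X=E_e$. Then $\varphi'=v^\T\Delta_eG\Delta_eGv'$, and the resolvent identity gives
\[
|\varphi'(y)-\varphi'(0)|\le2\eta^{-2}|y|\,\|\Delta_ev\|\chi(0),\qquad\chi(0)\le(1+|X|/\eta)\chi(X).
\]
The second bound implies $\chi(0)\le2\eta^{-1}(\E_e\chi^2)^{1/2}$. Since $\E X=0$ and $\E|X|^3+\sigma_e^2\E|X|\le CL\sigma_e^2$, Taylor's formula yields
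\[
|\E_e[X\varphi]-\sigma_e^2\E_e\varphi'|\le C\eta^{-3}L\sigma_e^2\|\Delta_ev\|(\E_e\chi^2)^{1/2}.
\]
By Cauchy--Schwarz and \eqref{eq:Delta}, the expected sum of these errors is at most $C\eta^{-4}L\sqrt R\,\gamma(v)$.

Next, $\sum_e\sigma_e^2\Delta_eG\Delta_e=\diag(l)+O$, where $l_i=\sum_j\sigma_{ij}^2G_{jj}$ and $O_{ij}=\sigma_{ij}^2G_{ij}\mathbf 1_{i\ne j}$. We have $\E\sum_{j\ne i}|G_{ij}|^2\le\E\|GEe_i\|^2\le R_i/\eta^2$. Therefore
\[
\E|v^\T OGv'|\le\sigma_{\max}\Big(\E\sum_{i\ne j}|v_i|^2|G_{ij}|^2\Big)^{1/2}\frac{\sqrt R}\eta\le C\eta^{-2}L\sqrt R\,\gamma(v).
\]
Proposition~\ref{prop:fluct} gives $\|G_{jj}-\E G_{jj}\|_{L^2}\le C\eta^{-3}L$, so $\|l_i-\E l_i\|_{L^2}\le C\eta^{-3}LR_i$. Thus replacing $l$ by $\E l$ in $\E\,v^\T\diag(l)Gv'$ costs at most $C\eta^{-4}L\sqrt R\,\gamma(v)$. Altogether,
\[
\big|v^\T\big((\zeta-\diag(\E l))\E G-I\big)v'\big|\le C\eta^{-4}L\sqrt R\,\gamma(v).
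\]
Put $y_i=(\zeta-\E l_i)^{-1}$, so that $\Im y_i<0$ and $|y_i|\le1/\eta$. Replacing $v$ by $\diag(y)v$ gives
\begin{equation}\label{eq:EG}
|v^\T(\E G-\diag(y))v'|\le C\eta^{-5}L\sqrt R\,\gamma(v).
\end{equation}

\emph{Stability.} By \eqref{eq:EG}, $1/y_i=\zeta-(\Sigma y)_i+d_i$ with $|d_i|\le C\eta^{-5}LR_i$. Subtracting \eqref{eq:QVE},
\begin{equation}\label{eq:stab}
y_i-\phi_i=y_i\phi_i\big((\Sigma(y-\phi))_i-d_i\big).
\end{equation}
We claim that $\|y-\phi\|_\infty\le4\eta^{-2}\|d\|_\infty$. This is trivial if $\|d\|_\infty>\eta/2$. Otherwise, taking imaginary parts in the two equations gives
\[
|\Im y_i|\ge|y_i|^2\big(\eta/2+(\Sigma|\Im y|)_i\big),
\]
and the same for $\phi$. By Cauchy--Schwarz, $x_i=|\Im y_i\,\Im\phi_i|^{1/2}\in(0,1/\eta]$ satisfies $x_i\ge|y_i\phi_i|(\eta/2+(\Sigma x)_i)$. Let $\beta=\max_i|y_i-\phi_i|/x_i$. At a maximizing index, \eqref{eq:stab} gives $\beta(\eta/2+(\Sigma x)_i)\le\beta(\Sigma x)_i+|d_i|$. This proves the claim.

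Inserting the claim in \eqref{eq:stab} gives $|y_i-\phi_i|\le C\eta^{-C}LR_i$. Since $\sum_iR_i|v_iv_i'|\le\sqrt R\,\gamma(v)$, the proposition follows from \eqref{eq:EG}.
\end{proof}

\subsection{Passing to the exterior of the disc}

Let $f$ be analytic on $|z|>\rho$ and at infinity, and let $j\ge0$ be a fixed integer. Apply Poisson's formula for the exterior of the unit circle to $(1-z^{-2})^jf(z)$. Since $|1-\zeta^{-2}|=2\eta$ on that circle,
\begin{equation}\label{eq:poisson}
\sup_{|z|\ge(1+\eps)\rho}|f(z)|\lesssim\int_0^{2\pi}|\sin\theta|^j\,|f(e^{\mathrm i\theta})|\,d\theta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have $v^\T\Xi(\zeta)v=F-\E F+\zeta^2v^\T(\E G-\Phi)v$. By Propositions~\ref{prop:fluct} and~\ref{prop:mean}, for an absolute integer $j$,
\begin{equation}\label{eq:offaxis}
\eta^j\|v^\T\Xi(\zeta)v\|_{L^p}\le C\big(L\gamma(v)\sqrt p+L^2p\big).
\end{equation}
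By Minkowski's inequality, the integral in \eqref{eq:poisson} for $f=z\,v^\T\Xi v$ obeys the same $L^p$ bound. Apply Markov's inequality with $p=t$, and use \eqref{eq:poisson} on the event $\|E\|\le\rho$.
\end{proof}

\section{Proof of the norm bound: Theorem \ref{thm:norm}}\label{sec:norm}

Let $p=\lceil t+\log n\rceil$ and normalize $\tau+C_1L\sqrt p=1$, where $C_1=C_1(\eps)$ is chosen last. It suffices to show that $\|E\|\le1+C_0\eps$ with probability at least $1-C_0e^{-p}$. In this section $C_0$ denotes absolute constants.

\medskip\noindent\textbf{Step 1. Truncation.}
Choose $a$ with $3e^{-a^2/2}=\eps^2$, and let $Y_{ij}=E_{ij}\mathbf 1_{|E_{ij}|>aL}$. Let $Z$ be symmetric with independent entries $Z_{ij}=\sqrt2Lg_{ij}\beta_{ij}$. Here $g_{ij}$ is standard Gaussian and $\beta_{ij}$ is an independent Bernoulli variable of mean $\eps^2\sigma_{ij}^2/(2L^2)$. Assumption~\ref{ass} gives, for all integers $q\ge1$,
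\[
\E Y_{ij}^{2q}\le(2L^2)^{q-1}(q-1)!\,\eps^2\sigma_{ij}^2\le\E Z_{ij}^{2q}.
\]
Symmetrizing and expanding the trace, we get $\E\tr(Y-\E Y)^{2p}\le4^p\,\E\tr Z^{2p}$.

A symmetric matrix with independent $N(0,s_{ij}^2)$ entries has expected norm at most $C_0(\max_i(\sum_js_{ij}^2)^{1/2}+\max s_{ij}\sqrt{\log n})$ \cite[Theorem~1.1]{BvH}. Apply this conditionally on $\beta$, together with Gaussian concentration and Chernoff's bound for the row sums of $\beta$. The result is $\big\|\|Z\|\big\|_{L^{2p}}\le C_0(\eps+L\sqrt p)$. So $\|Y-\E Y\|\le C_0\eps$ with probability at least $1-e^{-p}$.

We subtract $Y-\E Y$ and then the diagonal, which has norm at most $2aL\le\eps$. From now on $E$ has zero diagonal and centered entries with $|E_{ij}|\le2aL$ and $\E E_{ij}^2\le\sigma_{ij}^2$.

\medskip\noindent\textbf{Step 2. Rescaling by the QVE.}
Evaluate $\phi$ at $z=1+\eps$ and put $f_i=-\phi_i'/\phi_i$. Both $\phi_i$ and $f_i$ are averages of $(z-x)^{-1}$ over $x\in[-1,1]$, so they lie in $[1/3,1/\eps]$. Let
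\[
H=\Phi^{1/2}E\Phi^{1/2},\qquad F=\Phi\Sigma\Phi,\qquad L'=2aL/\eps,\qquad\theta=1-\eps/3,\qquad\chi=3/\eps .
\]
Then $|H_{ij}|\le L'$ and $\E H_{ij}^2\le F_{ij}$. Differentiating \eqref{eq:QVE} gives $Ff=f-\phi\le\theta f$. For a tree $\mathcal T$ with $v\ge2$ vertices and at most $b$ leaves, it follows that
\begin{equation}\label{eq:tree}
\sum_{\text{labelings }i}\ \prod_{\{x,y\}\in\mathcal T}F_{i(x)i(y)}\le n\,\theta^{v-1}\chi^b .
\end{equation}
Indeed, rescale $f$ so that $1\le f\le\chi$. By induction, a rooted tree with $v'$ vertices, $b'$ childless vertices and root label $i$ has sum at most $\theta^{v'-1}\chi^{b'-1}f_i$.

\medskip\noindent\textbf{Step 3. The Ihara--Bass relation.}
Let $W$ be a real symmetric $N\times N$ matrix with zero diagonal and $w_*:=\max|W_{ij}|\le\frac12$. Its nonbacktracking matrix acts on functions of ordered pairs $i\ne j$ by $(B_Wx)_{ij}=\sum_{l\ne i,j}W_{jl}x_{jl}$. For $|u|\le1$, define $K_W(u)$ by
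\[
K_{ij}=-\frac{uW_{ij}}{1-u^2W_{ij}^2}\quad(i\ne j),\qquad K_{ii}=1+\sum_j\frac{u^2W_{ij}^2}{1-u^2W_{ij}^2}.
\]
With $s_i=\sum_jW_{ij}x_{ij}$, the equation $x-uB_Wx=y$ is equivalent to
\[
x_{ij}=\frac{y_{ij}-uW_{ij}y_{ji}+us_j-u^2W_{ij}s_i}{1-u^2W_{ij}^2}.
\]
Given this formula, the definition of $s$ is equivalent to $K_W(u)s=y'$, where $y'_i=\sum_jW_{ij}(y_{ij}-uW_{ij}y_{ji})/(1-u^2W_{ij}^2)$. Hence $I-uB_W$ is invertible if and only if $K_W(u)$ is, and then
\begin{equation}\label{eq:IB}
\|(I-uB_W)^{-1}\|\le C_0N(1+\|K_W(u)^{-1}\|).
\end{equation}
With $D_W=\diag(\sum_jW_{ij}^2)$, bounding row sums gives
\begin{equation}\label{eq:Kapp}
\|K_W(u)-(I-uW+u^2D_W)\|\le2|u|^3w_*\|D_W\| .
\end{equation}

\medskip\noindent\textbf{Step 4. A small comparison matrix.}
Let $\xi$ be the centered variable supported on the two roots of $x^2=x+1$. Then $\E\xi^2=1$ and $\E\xi^q\ge1$ for $q\ge2$. Let $W$ have independent copies of $\xi/\sqrt N$ above the diagonal. Fix $\eps'=\eps'(\eps)>0$ with $(1-\eps')^3\ge\theta^{1/2}$. We claim that
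\begin{equation}\label{eq:flat}
\E\|B_W^l\|_F^2\le CN^4(1-\eps')^{-2l}\qquad\text{if }N\ge Cl .
\end{equation}

The median of $\|W\|$ tends to $2$ \cite{FK}. By Talagrand's convex concentration inequality \cite[Chapter~7]{BLM}, $\|W\|$ exceeds it by $x$ with probability at most $C_0e^{-Nx^2/C_0}$. Together with Hoeffding's inequality, this shows that $\|W\|\le2+\eps'^2/8$ and $\|D_W-I\|\le\eps'^2/8$ with probability at least $1-e^{-cN}$.

For $|u|\le1-\eps'$ and $x=2\cos\alpha$ we have $|1-ux+u^2|=|1-ue^{\mathrm i\alpha}||1-ue^{-\mathrm i\alpha}|\ge\eps'^2$. So on that event \eqref{eq:Kapp} gives $\|K_W(u)^{-1}\|\le2/\eps'^2$ throughout this disc. By \eqref{eq:IB} and Cauchy's estimate, $\|B_W^l\|\le CN(1-\eps')^{-l}$.

Off the event, the same argument on the disc of radius $1/(4\max\{1,\|W\|\})$ gives $\|B_W^l\|\le C_0N(4\max\{1,\|W\|\})^l$. Since $\E\|W\|^{4l}\le C_0^l$, Cauchy--Schwarz bounds this part of \eqref{eq:flat} by $N^4C_0^le^{-cN/2}\le N^4$. The claim follows.

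\medskip\noindent\textbf{Step 5. Comparison of walks.}
Expand $\|B_H^l\|_F^2$ as a sum over pairs of nonbacktracking walks of length $l$ with the same first vertex and the same last step. Each pair occurs at most $n$ times, once for each admissible preceding vertex. In the expansion for $W$, each pair occurs at least once.

Group the pairs into classes under relabeling of the vertices. A class has zero expectation unless every edge is used at least twice. Consider such a class with $v$ vertices and put $g=l-v+1\ge0$. Its graph has at most $l$ edges and at most two vertices of degree one. So a spanning tree has at most $2g+2$ leaves. We use $|\E H_{ij}^q|\le F_{ij}L'^{\,q-2}$ on the tree and $|\E H_{ij}^q|\le L'^{\,q}$ off it. By \eqref{eq:tree}, the class contributes at most
\[
n^2\theta^{v-1}\chi^{2g+2}L'^{\,2g}=n^2\chi^2\theta^l(\chi^2L'^2/\theta)^g
\]
to $\E\|B_H^l\|_F^2$. It contributes at least $N(N-1)\cdots(N-v+1)N^{-l}\ge(1-l/N)^lN^{-g}$ to $\E\|B_W^l\|_F^2$.

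Take $N=\lceil Cl\rceil$ so that \eqref{eq:flat} holds and $l/N\le\eps'$. Take $l=\lceil C'p\rceil$ with $C'=C'(\eps)$ large, and then $C_1$ so large that $\chi^2L'^2/\theta\le1/N$. Summing over the classes,
\[
\E\|B_H^l\|_F^2\le Cn^2N^4\theta^{l/2}\le e^{-p}.
\]

\medskip\noindent\textbf{Step 6. Conclusion.}
With probability at least $1-e^{-p}$, the spectral radius of $B_H$ is thus less than one. Then the symmetric matrix $K_H(u)$ is invertible for $0\le u\le1$. Since $K_H(0)=I$, we get $K_H(1)\succ0$. For $C_1$ large, Bernstein's inequality gives $D_H\preceq\diag(F\mathbf 1)+\eps$ with probability at least $1-e^{-p}$. By \eqref{eq:Kapp}, $H\preceq I+\diag(F\mathbf 1)+2\eps$. Conjugating by $\Phi^{-1/2}$ and using \eqref{eq:QVE},
\[
E\preceq\Phi^{-1}+\diag(\Sigma\phi)+6\eps=1+7\eps .
\]
The same argument applies to $-E$.\qed

\appendix

\section{Proof of Proposition \ref{prop:sparse}}\label{app:sparse}

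We need a Bernstein inequality whose hypotheses are required only on a likely event.

\begin{lemma}\label{lem:typical}
Let $x\ge1$ and $v_0,c_0>0$, and let $f(E)$ be real with median $\mathsf m$. Suppose that, on an event of probability at least $1-n^{-2}e^{-8x}$, we have $\sum_e\Var_ef\le v_0$ and $f$ oscillates by at most $c_0$ in each single entry. Then $\Prob(|f-\mathsf m|\ge a)\le2e^{-x}$ for $a=12(\sqrt{v_0x}+c_0x)$.
\end{lemma}

\begin{proof}
Let $g=\min\{(f-\mathsf m)_+/a,1\}$, $0\le s\le4x$ and $\Psi_e=\log\E_ee^{2s(g-\E_eg)}$. Tensorization and \eqref{eq:ent} give $\Ent e^{sg}\le\E[e^{sg}\sum_e\Psi_e]$. On the given event $|2s(g-\E_eg)|\le1$, so $\sum_e\Psi_e\le4s^2v_0/a^2\le s^2/(36x)$. Everywhere, $\Psi_e\le s^2/2$ by Hoeffding's lemma. As $1\le e^{sg}\le e^{4x}$,
\[
\Ent e^{sg}\le s^2\Big(\frac1{36x}+\frac{e^{-4x}}2\Big)\E e^{sg}\le\frac{s^2}{16x}\E e^{sg}.
\]
Integrating, and using $\E g\le\frac12$, we get $\log\E e^{sg}\le s/2+s^2/(16x)$. At $s=4x$ this gives $\Prob(g=1)\le e^{-x}$. Repeat for $-f$.
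\end{proof}

Normalize $(1+\eps/2)\rho=1$, so that $LT$ is small. Let $x=C_2T$ with a large absolute constant $C_2$. Put $u=\|U\|_{2,\infty}\ge n^{-1/2}$ and $\omega=u+\sigma_{\max}\sqrt T$. Fix a unit vector $v\in U\R^r$, so that $\|v\|_\infty\le u$. Fix a nonreal $\zeta$ with $|\zeta|=1$, and let $g=G(\zeta)v$.

By Theorem~\ref{thm:norm}, $\|E\|\le\rho$ with probability at least $1-e^{-10x}$. On this event the resolvents at $\zeta$ of $E$, of its principal minors, and of $E+y\Delta_e$ for $|y|\le2L$ all have norm $O(1)$.

\medskip\noindent\textbf{Step 1. Entries of $g$.}
Let $G^{(i)}$ be the resolvent of the minor without index $i$. Let $E_i$ be the $i$th column without its diagonal entry, and let $g^{(i)}=G^{(i)}v_{-i}$. The Schur complement formula gives
\[
g_i=G_{ii}(v_i+E_i^\T g^{(i)}),\qquad g^{(i)}=g_{-i}-g_iG^{(i)}E_i .
\]
Thus $\|g^{(i)}\|_\infty\lesssim\|g\|_\infty$. Apply Bernstein's inequality to $E_i^\T g^{(i)}$ conditionally on the minor. On an event $\mathcal G\subset\{\|E\|\le\rho\}$ of probability at least $1-n^{-2}e^{-8x}$, we get for all $i$
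\[
|g_i-G_{ii}v_i|\lesssim\sigma_{\max}\sqrt T+LT\|g\|_\infty .
\]
Since $LT$ is small, this gives first $\|g\|_\infty\lesssim\omega$ and then $|g_i-G_{ii}v_i|\lesssim M_{\rm row}$. By \eqref{eq:offaxis}, $\eta^j|G_{ii}-\phi_i|\lesssim L\sqrt T$ with probability at least $1-e^{-x}$. Hence, for each $i$,
\begin{equation}\label{eq:sp1}
\eta^j|e_i^\T(G-\Phi)v|\lesssim M_{\rm row}\quad\text{with probability at least }1-2e^{-x}.
\end{equation}

\medskip\noindent\textbf{Step 2. The quadratic form.}
On $\mathcal G$, changing $E_e$ within $[-L,L]$ moves $g$ by $O(L\|\Delta_eg\|)$. So $v^\T Gv$ is Lipschitz in this entry with constant $a_e=|g^\T\Delta_eg|+CL\|\Delta_eg\|^2\lesssim\omega^2$. By \eqref{eq:Delta}, its real and imaginary parts satisfy Lemma~\ref{lem:typical} with
\[
v_0=C(\sigma_{\max}^2+L^2\omega^2R),\qquad c_0=CL\omega^2 .
\]
The resulting deviation is
\[
a\lesssim\sigma_{\max}\sqrt T+L\omega\sqrt{RT}+L\omega^2T\lesssim\sigma_{\max}\sqrt T+LR+L\omega^2T\lesssim M_{\rm sp}.
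\]
By \eqref{eq:offaxis} and polarization,
\begin{equation}\label{eq:L2}
\eta^j\|v'^\T(G-\Phi)v\|_{L^2}\lesssim L\qquad\text{for real unit }v'.
\end{equation}
So the mean and the median differ by at most $a+C\eta^{-j}Le^{-x/2}$. Note that $Le^{-x/4}\le Lu^2\le\min\{M_{\rm sp},M_{\rm row}\}$. Proposition~\ref{prop:mean} gives $\eta^j|v^\T(\E G-\Phi)v|\lesssim LR$. Hence
\begin{equation}\label{eq:sp2}
\eta^j|v^\T(G-\Phi)v|\lesssim M_{\rm sp}\quad\text{with probability at least }1-4e^{-x}.
\end{equation}

\medskip\noindent\textbf{Step 3. Uniformity.}
Let $Y(\zeta)$ be the left side of \eqref{eq:sp2}. By \eqref{eq:L2} and Cauchy--Schwarz, $\E(Y-CM_{\rm sp})_+\lesssim Le^{-x/2}$. By Markov's inequality, the integral of $Y$ over the circle is $O(M_{\rm sp}+Le^{-x/4})=O(M_{\rm sp})$ with probability at least $1-e^{-x/4}$. The same argument applies to \eqref{eq:sp1}. Take a union bound over $i$ and over a $\frac14$-net of size $9^r$ in the unit sphere of $U\R^r$. On $\{\|E\|\le\rho\}$, apply \eqref{eq:poisson} to $z^2v^\T(G-\Phi)v$ and $z^2e_i^\T(G-\Phi)v$. This gives \eqref{eq:E1}.\qed

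\section{Proofs of Lemma \ref{lem:second} and Proposition \ref{prop:F}}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $v,v'$ be real with norm at most one, let $p\ge1$, and put $\Psi=\big\|\|Ev'\|\big\|_{L^{2p}}$. Write
\[
v^\T(E^2-\cR)v'=\sum_e(E_e^2-\sigma_e^2)\,v^\T\Delta_e^2v'+\sum_{e\ne f}E_eE_f\,v^\T\Delta_e\Delta_fv' .
\]
We have $\E E_e^{2q}\le3(q-1)!L^{2q-2}\sigma_e^2$ and $|v^\T\Delta_e^2v'|\le\|\Delta_ev'\|$. By Bernstein's inequality and \eqref{eq:Delta}, the first sum has $L^p$ norm $O(L\gamma(v')\sqrt p+L^2p)$.

By decoupling \cite[Theorem~6.1.1 and Remark~6.1.3]{V}, the $L^p$ norm of an off-diagonal quadratic form in independent centered variables is at most four times that of the full bilinear form in two independent copies. So the second sum has norm at most $4\|v^\T EE'v'\|_{L^p}$, with $E'$ an independent copy of $E$. Conditioning on $E'$ bounds this by $CL\sqrt p\,\Psi$.

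The choice $v=v'$ gives $\Psi^2\le\gamma(v')^2+CL\sqrt p\,(\Psi+\gamma(v')+L\sqrt p)$, so $\Psi\lesssim\gamma(v')+L\sqrt p$. Therefore
\[
\|v^\T(E^2-\cR)v'\|_{L^p}\lesssim L\sqrt p\,(\gamma(v')+L\sqrt p).
\]
Apply this with $p=C(r+t)$ to $v=Ux$ and $v'=\lambda_kU_k\Lambda_k^{-1}y$, where $x,y$ range over $\frac14$-nets of the unit spheres. As $\gamma(v')\le\lambda_k\ell_k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Say that row $j$ has level $q\ge0$ if $(\lambda_k-\lambda_j)/\delta_k\in[2^q,2^{q+1})$. Define the level of column $s$ in the same way from $\lambda_s-\lambda_{k+1}$. Let $n_q$ count the rows and columns of level $q$, so that $\sum_q4^{-q}n_q\asymp\delta_k^2S_k^2$.

Let $\sF_q'$ be the block with rows of level $q$ and columns of level at most $q$. Let $\sF_q''$ be the block with columns of level $q$ and rows of level less than $q$. In both blocks every denominator is at least $2^q\delta_k$. So a bilinear form of either block at unit vectors equals $\tr(EW)$ for a deterministic $W$ with $\|W\|_F\le2^{-q}/\delta_k$. By \eqref{eq:mom} and a net argument, with probability at least $1-e^{-t}$, for all $q$,
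\[
\|\sF_q'\|^2+\|\sF_q''\|^2\lesssim L^24^{-q}\delta_k^{-2}(n_0+\dots+n_q+t+q).
\]
The $\sF_q'$ have disjoint rows and the $\sF_q''$ have disjoint columns. So $\|\sF\|^2$ is at most twice the sum of the left sides over $q$. This proves the upper bound.

In the Gaussian case, orthogonal invariance makes the $\sF_{js}$ independent with standard deviations $\sigma/(\lambda_s-\lambda_j)$. The squared norms of column $k$ and row $k+1$ have total expectation $\sigma^2S_k^2$. By the Paley--Zygmund inequality, $\|\sF\|\ge c\sigma S_k$ with probability at least $c$. Also $|\sF_{k+1,k}|\ge\sigma\sqrt t/\delta_k$ with probability at least $ce^{-t}$. Use whichever of the two lower bounds is larger.
\end{proof}

\end{document}
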